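\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rs}{\mathord{\restriction}}

\begin{document}

\title{Test modules for projectivity and the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the existence of a test module for projectivity over a non-right perfect ring can depend on the ring. In ZFC, we prove that for countable non-right perfect algebras over fields it depends only on the characteristic, and that it is equivalent to the failure of a uniformization principle. For each set $\Pi$ of primes, we then construct a model of ZFC in which a commutative noetherian domain of finite non-zero Krull dimension has a test module if and only if its characteristic lies in $\Pi$. If there is a measurable cardinal, then these are the only patterns possible for countable algebras, apart from the one where all of them have test modules.
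\end{abstract}

\maketitle

A right $R$-module $N$ is a \emph{test module} (for projectivity) if each module $M$ with $\Ext^1_R(M,N)=0$ is projective. Such an $N$ exists, iff projectivity is the lifting property with respect to a single epimorphism. Right perfect rings always have test modules. Under Shelah's Uniformization Principle, no other ring has one \cite{ES1,T}. In the opposite direction, \v Saroch and Trlifaj \cite[\S 2]{ST} proved that the Weak Diamond Principle $\Phi$ yields test modules over all rings whose flat modules have finite projective dimension.

Neither result distinguishes between two non-right perfect rings of the latter kind. It is known that for the \emph{particular} module $N=R$, being a test module depends on the ring \cite{ES4}. Here we ask whether the existence of \emph{some} test module, of any size, does. The answer is positive, and the relevant invariant is the characteristic. For instance, it is consistent that $\mathbb F_2[x]$ has a test module while $\mathbb F_3[x]$, $\mathbb C[x]$ and $\mathbb Z$ have none. The theorems of ZFC are \ref{zfc} and \ref{measurable}, and the consistency result is Theorem \ref{main}. For unexplained terminology, we refer to \cite{EM}, \cite{GT} and \cite{J}.

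\section{Test modules and linear uniformization}

By a \emph{presentation} of a module $M$ we mean a monomorphism $\partial:R^{(Y)}\to R^{(X)}$ with cokernel $M$, where $X\cap Y=\emptyset$. Its \emph{size} is $|X\cup Y|$, and we write $\partial y=\sum_x x\partial_{xy}$. By Eilenberg's trick, each module of projective dimension $\le1$ has a presentation. The equality $\Ext^1_R(M,N)=0$ then says that for each $\psi:Y\to N$ there is $h:X\to N$ with $h\partial=\psi$, that is, $\sum_xh(x)\partial_{xy}=\psi(y)$ for all $y\in Y$.

For $I\subseteq X\cup Y$, let $\partial_I:R^{(Y\cap I)}\to R^{(X\cap I)}$ be given by the corresponding submatrix, and let $M_I$ be its cokernel. The \emph{boundary} of $I$ is the set of all $x\in X\setminus I$ such that $\partial_{xy}\ne0$ for some $y\in Y\cap I$. We call $I$ \emph{closed} if
$$\partial R^{(Y\cap I)}=\partial R^{(Y)}\cap R^{(X\cap I)}.$$
In this case $M_I$ is a submodule of $M$. Unions of chains of closed sets are closed, and each $I$ lies in a closed set of cardinality $\le |I|+|R|+\aleph_0$. If $I\subseteq J$ are closed, then $\partial_{J\setminus I}$ is a presentation of $M_J/M_I$.

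The first two lemmas collect standard facts.

\begin{lemma}\label{basic} Let $\partial$ be a presentation of $M$ of size $\lambda$.
\begin{enumerate}
\item If $I$ is closed and $\Ext^1_R(M,N)=0$, then $\Ext^1_R(M_I,N)=0$. In particular, $M_I$ is projective if $M$ is.
\item If $\lambda>|R|$ is singular and $M_I$ is projective for all closed $I$ with $|I|<\lambda$, then $M$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof} (1) holds because $M/M_I$ has projective dimension $\le 1$. For (2), we may assume $|M|=\lambda$. For each regular $\kappa$ with $|R|+\aleph_0<\kappa<\lambda$, the projective modules $M_I$ with $I$ closed and $|I|<\kappa$ include a closed unbounded subset of $[M]^{<\kappa}$. By Shelah's Singular Compactness Theorem \cite[7.29]{GT}, this implies that $M$ is projective.
\end{proof}

Let $C$ denote the product of the character modules of the modules $R/L$, where $L$ runs over the left ideals. Then $M$ is flat, iff $\Ext^1_R(M,C)=0$.

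\begin{lemma}\label{reduce} Assume that all flat modules have finite projective dimension. Let $N$ be such that $\Ext^1_R(M,N)\neq0$ for each $M$ of projective dimension $1$. Then $R$ has a test module.
\end{lemma}
\begin{proof} Let $N'$ be the product of $C$, $N$ and all cosyzygies of $N$. If $\Ext^1_R(M,N')=0$, then $M$ has finite projective dimension $d$, and $\Ext^i_R(M,N)=0$ for all $i>0$. If $d>0$, the $(d-1)$th syzygy of $M$ contradicts the assumption on $N$.
\end{proof}

We turn to combinatorics. A \emph{family} $(Z,T,s)$ consists of sets $Z$ and $T$, and of finite subsets $s(z,m)\subseteq T$ for $z\in Z$ and $m<\omega$. It is \emph{entangled} if for each $F:T\to[Z]^{<\omega}$ there is $z\in Z$ such that $z\notin F(t)$ for all $t\in\bigcup_ms(z,m)$.

Let $A$ be an abelian group and $D$ a subgroup of $A^\omega$. The family has \emph{$A$-uniformization modulo $D$} if for each $c:Z\times\omega\to A$ there is $f:T\to A$ such that
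$$\Bigl(c(z,m)-\sum_{t\in s(z,m)}f(t)\Bigr)_{m<\omega}\in D\qquad\hbox{for all }z\in Z.$$
For $D=A^{(\omega)}$, we simply speak of \emph{$A$-uniformization}. Given a prime field $k$, we denote by $\mathrm U(k)$ the following statement:
\begin{quote} For each vector space $A$ over $k$, there is an entangled family with $A$-uniformization.\end{quote}
Sums over several ladders appear already in the work of Eklof and Shelah \cite{ES2} on $\lambda$-free Whitehead groups. Their principle also involves the defining relations of the group, while $\mathrm U(k)$ refers only to $k$.

For a sequence $(r_m\mid m<\omega)$ in $R$, let $B$ be the module with the presentation $y_m\mapsto x_m-x_{m+1}r_m$ ($m<\omega$). If the chain $Rr_0\supseteq Rr_1r_0\supseteq\dotsb$ does not stabilize, we call $B$ a \emph{Bass module}. Bass modules are not projective, and they exist over each non-right perfect ring \cite[28.2, 28.4]{AF}. For a module $N$, put
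$$D_B(N)=\{(a_m-a_{m+1}r_m)_{m<\omega}\mid (a_m)\in N^\omega\}.$$
Then $N^{(\omega)}\subseteq D_B(N)$ and $N^\omega/D_B(N)\cong\Ext^1_R(B,N)$.

\begin{lemma}\label{notest} Let $B$ be a Bass module. If there is an entangled family with $N$-uniformization modulo $D_B(N)$, then $N$ is not a test module.
\end{lemma}
\begin{proof} Let $M$ have the presentation
$$\partial y_{z,m}=x_{z,m}-x_{z,m+1}r_m+\sum_{t\in s(z,m)}x_t\qquad(z\in Z,\ m<\omega).$$
The uniformization property says exactly that $\Ext^1_R(M,N)=0$. Assume that $h$ is a left inverse of $\partial$. Let $F(t)$ be the set of all $z$ such that some $y_{z,m}$ occurs in $h(x_t)$, and take $z$ as in the definition of an entangled family. Composing $h$ with the projection onto $\bigoplus_my_{z,m}R$, we obtain a left inverse of the presentation of $B$. This is impossible, so $M$ is not projective.
\end{proof}

For the converse, we have to extract a family from an arbitrary flat module. The first step is a version of Shelah's analysis by $\lambda$-systems, cf.\ \cite[\S VII.3]{EM}.

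\begin{lemma}\label{pieces} Let $R$ be countable and $\partial$ be a presentation of a flat non-projective module $M$. Then there is a set $Z$ of pairwise disjoint countable subsets of $X\cup Y$ such that
\begin{enumerate}
\item for each $J\in Z$, $\partial_J$ is a presentation of a flat non-projective module;
\item for each $F:X\to[Z]^{\le\omega}$, there is $J\in Z$ such that $J\notin F(x)$ for all $x$ in the boundary of $J$.
\end{enumerate}
\end{lemma}
\begin{proof} We use induction on the size $\lambda$ of $\partial$. If $\lambda\le\aleph_0$, take $Z=\{X\cup Y\}$.

Let $\lambda>\aleph_0$. Call $I$ \emph{good} if $I$ is closed, $|I|<\lambda$, and $M_I$ is pure in $M$. Each set of cardinality $<\lambda$ lies in a good one, and $M_J/M_I$ is flat for good $I\subseteq J$. If $M_I$ is not projective for some good $I$, then the set $Z$ obtained for $\partial_I$ works for $\partial$. So assume otherwise. Then $\lambda$ is regular by Lemma \ref{basic}.

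Write $X\cup Y$ as the union of a continuous chain $(I_\alpha\mid\alpha<\lambda)$ of good sets with $I_0=\emptyset$. By Lemma \ref{basic}(1), we can arrange that $M_{I_{\alpha+1}}/M_{I_\alpha}$ is non-projective whenever $M_J/M_{I_\alpha}$ is non-projective for some good $J\supseteq I_\alpha$. The set $S$ of such $\alpha$ is stationary, since otherwise $M$ would be filtered by projective modules. For $\alpha\in S$, let $Z_\alpha$ be given by the inductive hypothesis for $\partial_{I_{\alpha+1}\setminus I_\alpha}$. Put $Z=\bigcup_{\alpha\in S}Z_\alpha$.

Given $F$, there is $\alpha\in S$ such that $F(x)\subseteq\bigcup_{\beta\in S\cap\alpha}Z_\beta$ for all $x\in X\cap I_\alpha$. Condition (2) for $Z_\alpha$, applied to $x\mapsto F(x)\cap Z_\alpha$, yields the required $J$.
\end{proof}

The second step concerns a single countable piece. We give $R$ the discrete topology, and $R^X$, $R^Y$ the product topologies. Let $\partial^*:R^X\to R^Y$ be the continuous map $h\mapsto h\partial$.

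\begin{lemma}\label{open} Let $\partial$ be a presentation of countable size of a flat non-projective module. Then there is a finite $X_0\subseteq X$ such that the closure of $\{h\partial\mid h\in R^X,\ h\rs X_0=0\}$ is not open in $R^Y$.
\end{lemma}
\begin{proof} Assume the contrary. Write $X$ as an increasing union of finite sets $X_n$, and put $O_n=\{h\mid h\rs X_n=0\}$. Then $\overline{\partial^*O_n}=\partial^*O_n+\overline{\partial^*O_{n+1}}$ for all $n$. Successive approximation in the complete group $R^X$ shows that $\partial^*O_n=\overline{\partial^*O_n}$, so $\partial^*$ is an open map. Since $\partial$ is pure, $\partial^*$ has a dense image. Hence $\partial^*$ is surjective.

It follows that the unit vectors of $R^Y$ have preimages $h_y$ ($y\in Y$) such that for each $x$, $h_y(x)=0$ for almost all $y$. Then $x\mapsto\sum_yyh_y(x)$ is a left inverse of $\partial$, a contradiction.
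\end{proof}

\begin{theorem}\label{zfc} Let $k$ be a prime field. Then the following conditions are equivalent:
\begin{enumerate}
\item Some non-right perfect $k$-algebra has a test module.
\item Each countable $k$-algebra has a test module.
\item $\mathrm U(k)$ fails.
\end{enumerate}
\end{theorem}
\begin{proof} The algebra $k[x]$ shows that (2) implies (1), and (1) implies (3) by Lemma \ref{notest}. It remains to derive $\mathrm U(k)$ from a countable $k$-algebra $R$ without a test module.

For each $n<\omega$, each finitely generated left submodule $L\subseteq R^n$ and each $d\in R^n\setminus L$, fix a $k$-linear map $\ell_{L,d}:R^n\to k$ which vanishes on $L$ and sends $d$ to $1$. The maps $R\to k$ of the form $r\mapsto\ell_{L,d}(rw)$ with $w\in R^n$ form a countable set $\mathcal L$.

Let $A$ be a vector space over $k$, and $N=(A\otimes_kR)^{(\omega)}$. Since $N\oplus C$ is not a test module, there is a flat non-projective $M$ with $\Ext^1_R(M,N)=0$. Being filtered by countable flat modules, $M$ has projective dimension $1$. Let $\partial$ be its presentation, and take $Z$ from Lemma \ref{pieces}.

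Fix $J\in Z$, and let $X_J$ be the finite set given by Lemma \ref{open} for $\partial_J$. Then there are elements $d_{J,m}\in R^{Y\cap J}$ ($m<\omega$) converging to $0$, and finite sets $Y_{J,m}\subseteq Y\cap J$, with the following property. Put $w_x=(\partial_{xy}\mid y\in Y_{J,m})$ for $x\in X$; only finitely many of these rows are non-zero. Then $d=d_{J,m}\rs Y_{J,m}$ does not belong to the left module $L$ generated by the rows $w_x$ with $x\in (X\cap J)\setminus X_J$. Enumerate $Y_{J,m}$ in any order, put $\ell_{J,m}=\ell_{L,d}$, and define $\ell_{J,m,x}\in\mathcal L$ by $\ell_{J,m,x}(r)=\ell_{J,m}(rw_x)$. Let
$$T=X\times\mathcal L\times\omega,\qquad s(J,m)=\{(x,\ell_{J,m,x},m)\mid x\in X\setminus J,\ \ell_{J,m,x}\neq0\}.$$
Each $x$ occurring in $s(J,m)$ lies in the boundary of $J$. Since $\mathcal L\times\omega$ is countable, $(Z,T,s)$ is entangled by Lemma \ref{pieces}(2).

Let $c:Z\times\omega\to A$. For $J\in Z$ and $y\in Y\cap J$, put
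$$\psi(y)=\bigl(c(J,m)\otimes d_{J,m}(y)\bigr)_{m<\omega}.$$
This is an element of $N$, because $d_{J,m}\to0$. Put $\psi(y)=0$ for all other $y$. Take $h:X\to N$ with $h\partial=\psi$, and let $h_m$ be its $m$th component. Applying $1\otimes\ell_{J,m}$ to the $m$th components of the equations indexed by $Y_{J,m}$, we get
$$c(J,m)=\sum_{x\in X}(1\otimes\ell_{J,m,x})(h_m(x)).$$
The terms with $x\in J\setminus X_J$ vanish by the choice of $\ell_{J,m}$. The terms with $x\in X_J$ vanish for almost all $m$, since $X_J$ is finite. So $f(x,\ell,m)=(1\otimes\ell)(h_m(x))$ witnesses $A$-uniformization.
\end{proof}

In the presence of a measurable cardinal, the principles $\mathrm U(k)$ are subject to one implication.

\begin{theorem}\label{measurable} Assume that there is a measurable cardinal. Then $\mathrm U(\mathbb F_p)$ implies $\mathrm U(\mathbb Q)$ for each prime $p$. So if $\mathbb Q[x]$ has a test module, then all countable algebras over all fields have one.
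\end{theorem}
\begin{proof} Let $\mathcal U$ be a non-principal $\kappa$-complete ultrafilter on $\kappa>\omega$, and $A$ be a vector space over $\mathbb Q$. By recursion on $i<\kappa$, put $W_i=\prod_{j<i}A_j$, and let $A_i$ be the $\mathbb F_p$-space with the basis $A\times\mathbb Z^{(W_i)}$. Put also $W_\kappa=\prod_{j<\kappa}A_j$. Take an entangled family $(Z,T,s)$ with $\bigoplus_iA_i$-uniformization. We show that it has $A$-uniformization.

Let $c:Z\times\omega\to A$. We define $f_i:T\to A_i$ recursively. For $i\le\kappa$, put $w_i(t)=(f_j(t))_{j<i}\in W_i$, and consider the formal sums
$$u_i(z,m)=\sum_{t\in s(z,m)}[w_i(t)]\in\mathbb Z^{(W_i)}.$$
For $i<\kappa$, choose $f_i$ and $\tau_i:Z\to\omega$ so that $\sum_{t\in s(z,m)}f_i(t)$ is the basis vector $(c(z,m),u_i(z,m))$ whenever $m\ge\tau_i(z)$. Let $\tau(z)$ be the value that $\tau_i(z)$ takes for $\mathcal U$-almost all $i$.

Consider finitely many indices $(z,m)$ with $m\ge\tau(z)$ whose pairs $(c(z,m),u_\kappa(z,m))$ are pairwise different. There is $i<\kappa$ such that $\tau_i(z)=\tau(z)$ for all of them, and their pairs $(c(z,m),u_i(z,m))$ are still pairwise different. The homomorphism $\mathbb Z^{(W_\kappa)}\to A_i$ given by $[w]\mapsto w(i)$ then sends their sums $u_\kappa(z,m)$ to different basis vectors. So these sums are linearly independent modulo $p$, and hence over $\mathbb Q$.

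Thus there is a linear map $g:\mathbb Q^{(W_\kappa)}\to A$ with $g(u_\kappa(z,m))=c(z,m)$ whenever $m\ge\tau(z)$, and $f(t)=g([w_\kappa(t)])$ is as required. The last claim follows by Theorem \ref{zfc}.
\end{proof}

\section{Uniformization away from a set of primes}

In this section, we force uniformization in some characteristics while keeping test modules in the others. We fix a set $\Pi$ of primes and put $\Lambda=\mathbb Z[1/p\mid p\in\Pi]$.

Let $\theta$ be a regular uncountable cardinal. For $j=1,2,3$, let $S_j=\{\delta<\theta^{+j}\mid\cf\delta=\theta\}$. For each $\delta\in S_3$, fix an increasing cofinal map $\eta_\delta:\theta\to\delta$. The elements of $\Delta=S_1\times S_2\times S_3$ are called \emph{triples}. For a triple $\zeta$ and $i<\theta$, we put
$$t_j(\zeta,i)=(j,i,\zeta'),\quad\hbox{where $\zeta'$ is $\zeta$ with the entry $\zeta_j$ replaced by $\eta_{\zeta_j}(i)$}.$$
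These are the three \emph{nodes} of $\zeta$ of \emph{height} $i$, and $\Gamma$ denotes the set of all nodes. This pattern comes from Shelah's construction of $\aleph_n$-free groups \cite{S}. We will use three of its properties:
\begin{itemize}
\item the common nodes of two different triples have bounded height;
\item if $t_j(\zeta,i)=t_j(\zeta',i)$, then $\zeta$ and $\zeta'$ agree outside the $j$th entry;
\item any two of the nodes $t_1(\zeta,i)$, $t_2(\zeta,i)$, $t_3(\zeta,i)$ determine $\zeta$.
\end{itemize}

For an abelian group $A$, let $\mathrm U_\theta(A)$ say that for each $c:\Delta\times\theta\to A$ there are $f:\Gamma\to A$ and $\tau:\Delta\to\theta$ such that
$$f(t_1(\zeta,i))+f(t_2(\zeta,i))+f(t_3(\zeta,i))=c(\zeta,i)\qquad\hbox{whenever }i\ge\tau(\zeta).$$
This property passes from $A$ to its homomorphic images.

To return to sequences of length $\omega$, we use a non-reflecting stationary set, as in \cite{ES3}. Recall that if $\theta=\kappa^+$ and $\square_\kappa$ holds, then there is a non-reflecting stationary set $E\subseteq\theta$ of ordinals of cofinality $\omega$. Moreover, if $\nu_\delta:\omega\to\delta$ ($\delta\in E$) are increasing and cofinal, then for each $\tau<\theta$ the ranges of the $\nu_\delta$ with $\delta\le\tau$ have pairwise disjoint cofinite subsets (see \cite[Chapters VI and VII]{EM}).

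\begin{lemma}\label{long} Assume $\theta=\kappa^+$, $\square_\kappa$, $\theta^{\aleph_0}=\theta$ and $\mathrm U_\theta(\Lambda^{(\theta)})$. Let $R$ have a Bass module $B$ on which all primes from $\Pi$ act bijectively. Then no module $N$ with $|N|\le\theta$ is a test module.
\end{lemma}
\begin{proof} With $E$ and $\nu_\delta$ as above, put $Z=\Delta\times E$, $T=(\Gamma\times\omega)\sqcup(\Delta\times\theta)$, and
$$s((\zeta,\delta),m)=\{(t_j(\zeta,\delta),m)\mid j=1,2,3\}\cup\{(\zeta,\nu_\delta(m))\}.$$
We verify the assumptions of Lemma \ref{notest}.

Let $F:T\to[Z]^{<\omega}$. We choose $\zeta_3,\zeta_2,\zeta_1$, in this order. When the entries $\zeta_l$ for $l>j$ are chosen, consider the nodes $t=(j,i,\xi)$ with $\xi_l=\zeta_l$ for all $l>j$. For each $\beta<\theta^{+j}$, fewer than $\theta^{+j}$ of them satisfy $\xi_j<\beta$. Since $S_j$ is stationary, there is $\zeta_j\in S_j$ such that for each of them with $\xi_j<\zeta_j$, all $(\zeta',\delta')\in\bigcup_mF(t,m)$ satisfy $\zeta'_j<\zeta_j$. Finally, choose $\delta\in E$ such that $\delta'<\delta$ whenever $\beta<\delta$ and $(\zeta',\delta')\in F(\zeta,\beta)$. Then $z=(\zeta,\delta)$ shows that the family is entangled.

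Put $D=D_B(N)$. The group $A=N^\omega/D\cong\Ext^1_R(B,N)$ is a $\Lambda$-module of cardinality $\le\theta$, so $\mathrm U_\theta(A)$ holds. Given $c:Z\times\omega\to N$, apply $\mathrm U_\theta(A)$ to the cosets of the sequences $(c((\zeta,\delta),m))_m$, using the value $0$ at heights outside $E$. Lifting the result to $N^\omega$, we obtain $f:\Gamma\times\omega\to N$ and $\tau$ such that the sequence
$$\varepsilon_{\zeta,\delta}=\Bigl(c((\zeta,\delta),m)-\sum_jf(t_j(\zeta,\delta),m)\Bigr)_{m<\omega}$$
lies in $D$ for all $\delta>\tau(\zeta)$. For each $\zeta$, choose pairwise disjoint tails of the $\nu_\delta$ with $\delta\le\tau(\zeta)$. Put $f(\zeta,\nu_\delta(m))=\varepsilon_{\zeta,\delta}(m)$ on these tails, and $f(\zeta,\beta)=0$ elsewhere. For $\delta>\tau(\zeta)$, we have $f(\zeta,\nu_\delta(m))=0$ for almost all $m$. Since $N^{(\omega)}\subseteq D$, the map $f$ uniformizes $c$ modulo $D$.
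\end{proof}

For the rest of this section, we put $\chi=\theta^{+\omega+1}$ and $A=\Lambda^{(\theta)}$. We assume that the ground model $V$ satisfies $\theta^{<\theta}=\theta$ and $\chi^{<\chi}=\chi$.

A \emph{variable} is an element of $\chi\times(\Gamma\sqcup\Delta\sqcup\{*\})$. We consider functions $p$ defined on fewer than $\theta$ variables, with values in $A$ on $\chi\times\Gamma$ and with values in $\theta$ elsewhere. We write $p^\gamma=p(\gamma,-)$, and $p\rs\gamma$ for the restriction of $p$ to the variables with first coordinate $<\gamma$. Further, $\hgt(p^\gamma)$ is the least ordinal exceeding the heights of all nodes in $\dom p^\gamma$.

By recursion, we define posets $\mathbb P_\beta$ ($\beta\le\chi$), ordered by reverse inclusion, and $\mathbb P_\gamma$-names $\dot c_\gamma$ ($\gamma<\chi$) for maps $\Delta\times\theta\to A$. A function $p=p\rs\beta$ belongs to $\mathbb P_\beta$ if for each $\gamma<\beta$ we have $p\rs\gamma\in\mathbb P_\gamma$, and each triple $\zeta\in\dom p^\gamma$ satisfies:
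\begin{itemize}
\item[(P1)] if $p^\gamma(\zeta)\le i<\hgt(p^\gamma)$, then the three nodes $t_j(\zeta,i)$ lie in $\dom p^\gamma$, and $p\rs\gamma$ forces $\sum_jp^\gamma(t_j(\zeta,i))=\dot c_\gamma(\zeta,i)$;
\item[(P2)] if $\hgt(p^\gamma)\le i<\theta$, then for some $j$, $t_j(\zeta,i)$ is not a node of any other triple from $\dom p^\gamma$.
\end{itemize}
We call $p$ \emph{tidy} if for all such $\gamma$ and $\zeta$, $p^\gamma(\zeta)\le\hgt(p^\gamma)$ and (P2) holds for all three values of $j$. Note that $p$ remains a condition when $p\rs\gamma$ is replaced by a stronger element of $\mathbb P_\gamma$. So $\mathbb P_\gamma$ is a complete suborder of $\mathbb P_\beta$.

\begin{lemma}\label{forcing} Let $\beta\le\chi$.
\begin{enumerate}
\item The union of a chain of fewer than $\theta$ (tidy) conditions is a (tidy) condition.
\item Tidy conditions are dense in $\mathbb P_\beta$.
\item $\mathbb P_\beta$ has the $\theta^+$-chain condition.
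\item The names $\dot c_\gamma$ can be chosen so that $\mathbb P_\chi$ forces $\mathrm U_\theta(A)$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Only (P2) needs a comment. Given $\gamma$, $\zeta$ and $i$, one value of $j$ works for cofinally many members of the chain, and hence for the union.

(2) To raise $\hgt(p^\gamma)$, first strengthen $p\rs\gamma$ to decide $\dot c_\gamma(\zeta,i)$ for all $\zeta\in\dom p^\gamma$ and all the new heights $i$. Then solve the equations in (P1); by (P2), each of them has an unknown which occurs in no other. After raising the height sufficiently, we can add any given node to $\dom p^\gamma$, and also any given triple, with the value $\hgt(p^\gamma)$. Likewise, we can make $p^\gamma$ satisfy the requirements for tidiness. By (1), we can do this successively for all $\gamma$ with $p^\gamma\neq\emptyset$. Repeating the process $\omega$ times and taking the union, we get a tidy condition.

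(3) Let $O(p)$ consist of the first coordinates of the variables in $\dom p$, the entries of the triples in them, and the entries of $\xi$ for the nodes $(j,i,\xi)$ in them. Since $\theta^{<\theta}=\theta$, the $\Delta$-system lemma gives, among any $\theta^+$ tidy conditions, two conditions $p,q$ and an order isomorphism $O(p)\to O(q)$ which fixes $O(p)\cap O(q)$ pointwise and carries $p$ to $q$. Then $p\cup q$ is a function. We check by induction on $\gamma$ that it is a condition.

Assume that both $p^\gamma$ and $q^\gamma$ are non-empty. They have the same height, so (P1) holds. If $\zeta$ lies in both domains, (P2) follows by tidiness. If $\zeta\in\dom p^\gamma\setminus\dom q^\gamma$, then $\zeta_l\notin O(q)$ for some $l$. For $j\neq l$, $t_j(\zeta,i)$ is then not a node of any triple from $\dom q^\gamma$, and (P2) follows since $p$ is tidy. The remaining case is symmetric.

(4) By (3) and $\chi^{<\chi}=\chi$, the usual bookkeeping ensures that each map $\Delta\times\theta\to A$ in the extension is the value of some $\dot c_\gamma$. By the proof of (2), the union $g$ of the generic filter is defined on all variables. By (P1), the restrictions of $g^\gamma$ to $\Gamma$ and $\Delta$ are the required $f$ and $\tau$.
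\end{proof}

We fix names as in (4), and denote $\mathbb P_\chi$ by $\mathbb P(\theta)$. The characteristic enters through the following finite configuration. Let $n\ge2$ be an integer whose prime divisors lie in $\Pi$. On $H=\mathbb Z/2n\mathbb Z$, consider three equivalence relations. The classes of $\sim_0$ are the pairs $\{2l,2l+1\}$, those of $\sim_1$ are the pairs $\{2l-1,2l\}$, and $\sim_2$ is congruence modulo $2$.

\begin{lemma}\label{cycle}
\begin{enumerate}
\item Each map $b:H\to A$ is a sum $b_0+b_1+b_2$ with $b_l$ invariant under $\sim_l$.
\item If $N$ is an abelian group with $nN=0$, and $b:H\to N$ is invariant under some $\sim_l$, then $\sum_{e\in H}(-1)^eb(e)=0$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Let $b_2$ take the value $\frac1n\sum_e(-1)^eb(e)$ at even elements, and $0$ at odd ones. Then $b'=b-b_2$ has alternating sum $0$. So the recursion $a_{-1}=0$, $a_e=b'(e)-a_{e-1}$ gives $a_{2n-1}=0$, and defines a function on $H$. Let $b_0$ be $a_{2l}$ on $\{2l,2l+1\}$, and let $b_1$ be $a_{2l-1}$ on $\{2l-1,2l\}$.

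(2) For $l=0,1$, the terms cancel in pairs. For $l=2$, the sum is $n(b(0)-b(1))$.
\end{proof}

We will compare $2n$ conditions indexed by $H$. Part (1) of the lemma will allow us to extend them simultaneously, while part (2) will cancel their contributions to a splitting.

Fix $\alpha<\chi$ and a $\mathbb P_\alpha$-generic filter $G_\alpha$, and work in $W=V[G_\alpha]$. For $\alpha\le\beta\le\chi$, let $\mathbb P'_\beta=\{p\in\mathbb P_\beta\mid p\rs\alpha\in G_\alpha\}$ be the quotient forcing. It is closed under unions of chains of length $<\theta$ and has the $\theta^+$-chain condition. Each dense subset of $\mathbb P_\beta$ from $V$ meets it in a dense set. For all $\gamma,\zeta,i$, fix in $V$ a maximal antichain $\mathcal A_{\gamma,\zeta,i}\subseteq\mathbb P_\gamma$ of conditions deciding $\dot c_\gamma(\zeta,i)$.

Let $\Upsilon$ be a large regular cardinal. A \emph{frame} is a finite set of elementary submodels $\mathfrak M$ of $H(\Upsilon)^W$ of pairwise different cardinalities, such that each $\mathfrak M$ satisfies $|\mathfrak M|=\theta^{+l}\subseteq\mathfrak M$ for some $l<\omega$, and contains the sequences $(\eta_\delta)$ and $(\mathcal A_{\gamma,\zeta,i})$ as elements. If $l\le2$, we let $\sim_{\mathfrak M}$ be $\sim_l$. If $l\geq 3$, we call $\mathfrak M$ \emph{large} and let $\sim_{\mathfrak M}$ be the total relation on $H$.

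Fix a frame. For a variable $v$, let $\approx_v$ be the equivalence relation on $H$ generated by the $\sim_{\mathfrak M}$ with $v\in\mathfrak M$, except that $\approx_v$ is total when the first coordinate of $v$ is $<\alpha$. A tuple $\bar q=(q_e\mid e\in H)$ of tidy conditions from $\mathbb P'_\beta$ is \emph{coherent} if all $q_e$ have the same domain, and $e\mapsto q_e(v)$ is invariant under $\approx_v$ for each $v$ in this domain. Coherent tuples are ordered componentwise. They are closed under unions of chains of length $<\theta$.

\begin{lemma}\label{extend} Let $\bar q$ be a coherent tuple in $\mathbb P'_\beta$, let $e_0\in H$, and $q_{e_0}\subseteq r\in\mathbb P'_\beta$. Then $\bar q$ extends to a coherent tuple $\bar q'$ in $\mathbb P'_\beta$ with $r\subseteq q'_{e_0}$.
\end{lemma}
\begin{proof} We may assume that $r$ is tidy, and proceed by induction on $\beta\ge\alpha$. For $\beta=\alpha$, put $q'_e=r$ for all $e$.

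Let $\beta$ be a limit ordinal. If $\cf\beta\ge\theta$, then $\bar q$ and $r$ lie in an earlier stage. Otherwise, take a continuous cofinal sequence $(\beta_\xi\mid\xi<\cf\beta)$ starting at $\alpha$. We build an increasing chain of coherent tuples $\bar p_\xi\supseteq\bar q\rs\beta_\xi$ in $\mathbb P'_{\beta_\xi}$ whose $e_0$th components contain $r\rs\beta_\xi$. At limit steps, take unions. At successor steps, apply the inductive hypothesis to the tuple $\bar p_\xi\cup\bar q\rs\beta_{\xi+1}$ and the condition $(\bar p_\xi)_{e_0}\cup r\rs\beta_{\xi+1}$. The union of the chain is as required.

Let $\beta=\gamma+1$. Put $i_0=\hgt(q^\gamma_{e_0})$ and $i_1=\hgt(r^\gamma)$. Using the inductive hypothesis fewer than $\theta$ times, we extend $\bar q\rs\gamma$ to a coherent $\bar p$ in $\mathbb P'_\gamma$ such that $r\rs\gamma\subseteq p_{e_0}$, and each $p_e$ contains a member of $\mathcal A_{\gamma,\zeta,i}$ for all triples $\zeta\in\dom r^\gamma$ and all $i<i_1$. Let $c_e(\zeta,i)$ be the value of $\dot c_\gamma(\zeta,i)$ decided by $p_e$.

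If $(\gamma,\zeta)\in\mathfrak M$, then the domains of all members of $\mathcal A_{\gamma,\zeta,i}$ are subsets of $\mathfrak M$, by the chain condition. Since $p_e$ and $p_{e'}$ agree on $\mathfrak M$ for $e\sim_{\mathfrak M}e'$, we infer that
\begin{equation}\label{inv} e\mapsto c_e(\zeta,i)\hbox{ is invariant under }\approx_{(\gamma,\zeta)}.\end{equation}

Put $q'_e\rs\gamma=p_e$. We define $(q'_e)^\gamma\supseteq q^\gamma_e$ with the domain $\dom r^\gamma$. Call the elements of $\dom q_{e_0}^\gamma$ \emph{old}, and the other elements of $\dom r^\gamma$ \emph{new}.

(a) A new triple $\zeta$ gets the value $r^\gamma(\zeta)$ if $e\approx_{(\gamma,\zeta)}e_0$, and the value $i_1$ otherwise.

(b) Let $\zeta$ be an old triple and $i_0\le i<i_1$. By tidiness, the nodes $t_j=t_j(\zeta,i)$ are new, they belong to no other old triple, and $\sum_jr^\gamma(t_j)=c_{e_0}(\zeta,i)$. Put $b(e)=c_e(\zeta,i)-c_{e_0}(\zeta,i)$ and $v_j=(\gamma,t_j)$. We claim that $b=a_1+a_2+a_3$ with $a_j:H\to A$ invariant under $\approx_{v_j}$.

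If $\gamma$ lies in a large model of the frame, then so does $(\gamma,\zeta)$, and $b=0$ by \eqref{inv}. So assume it does not. Suppose that for some $j$, each model containing $v_j$ contains $(\gamma,\zeta)$. Then by \eqref{inv} we can take $a_j=b$, and the other two maps zero. In the remaining case, each $v_j$ lies in a model which does not contain $(\gamma,\zeta)$. Such a model contains only one of $v_1,v_2,v_3$, because two of them determine $(\gamma,\zeta)$. As at most three models are not large, the relations $\approx_{v_j}$ are then exactly $\sim_0,\sim_1,\sim_2$ in some order. The claim follows by Lemma \ref{cycle}(1).

We give $t_j$ the value $r^\gamma(t_j)+a_j(e)-a_j(e_0)$. These three values have the sum $c_e(\zeta,i)$.

(c) Each other new element gets its value from $r^\gamma$, for all $e$.

All these values have the required invariance, and $(q'_{e_0})^\gamma=r^\gamma$. Condition (P2) and tidiness are inherited from $r$. Condition (P1) holds for old triples by (b). For a new triple $\zeta$, it is void unless $e\approx_{(\gamma,\zeta)}e_0$. In that case $e\approx_{(\gamma,t)}e_0$ for each node $t$ of $\zeta$, since each model containing $(\gamma,\zeta)$ contains $(\gamma,t)$. So (P1) follows from \eqref{inv} and from (P1) for $r$.
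\end{proof}

Given a module $N$ and a cardinal $\lambda$, we say that $N$ \emph{tests below $\lambda$} if $\Ext^1_R(M,N)\ne0$ for each non-projective module $M$ which has a presentation of size $<\lambda$.

\begin{theorem}\label{preserve} In $V$, let $R$ be a ring of characteristic $n\ge2$, where all prime divisors of $n$ lie in $\Pi$. Let $N$ be a module which tests below $\theta$, and assume $|R|,|N|<\theta$. Then $\mathbb P(\theta)$ forces that $N$ tests below $\theta^{+\omega}$.
\end{theorem}
\begin{proof} Assume that in a generic extension $V[G]$, $\partial$ is a presentation of size $<\theta^{+\omega}$ of a non-projective module $M$ with $\Ext^1_R(M,N)=0$. We can take $X$ and $Y$ to be sets of ordinals. By the chain condition, there is $\alpha<\chi$ such that $\partial\in W=V[G_\alpha]$ and the vanishing of $\Ext$ is forced by a condition from $G_\alpha$. We work in $W$. Here $M$ is not projective. Moreover, $N$ still tests below $\theta$, because no sequences of length $<\theta$ were added.

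Fix an injection $y\mapsto\gamma_y$ of $Y$ into $\chi\setminus\alpha$, and a surjection $\pi:\theta\to N$. Let $\dot\psi$ be the $\mathbb P'_\chi$-name for the map $Y\to N$ which sends $y$ to the $\pi$-image of the generic value at the variable $v_y=(\gamma_y,*)$. There is a name $\dot h$ for a map $X\to N$ such that $\dot h\partial=\dot\psi$ is forced. For each $x\in X$, fix a maximal antichain $\mathcal B_x\subseteq\mathbb P'_\chi$ of conditions deciding $\dot h(x)$.

\smallskip
\emph{Step 1.} We find a frame and a set $I\subseteq X\cup Y$ of cardinality $\le\theta$ such that
\begin{itemize}
\item all models of the frame contain the sequences $(\gamma_y)$ and $(\mathcal B_x)$;
\item $\partial_I$ is a presentation of a non-projective module;
\item the union of the frame is disjoint from $I$ and contains the boundary of $I$.
\end{itemize}
Start with $I=X\cup Y$ and the empty frame. Assume $|I|=\nu^+>\theta$. Cover $I$ by a continuous chain $(\mathfrak N_\xi\mid0<\xi<\nu^+)$ of elementary submodels of $H(\Upsilon)$ of cardinality $\nu$, which include $\nu$ and contain $R$, $\partial_I$ and all the sequences required above. Put $\mathfrak N_0=\emptyset$. The sets $I\cap\mathfrak N_\xi$ are closed for $\partial_I$. So for some $\xi$, the set $I'=(I\cap\mathfrak N_{\xi+1})\setminus\mathfrak N_\xi$ gives a presentation $\partial_{I'}$ of a non-projective module. Replace $I$ by $I'$, and add $\mathfrak N_\xi$ to the frame if $\xi>0$. Since $|I'|\le\nu$, all later models will be smaller, and the process stops after finitely many steps.

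\smallskip
\emph{Step 2.} Say that a coherent tuple $\bar q$ in $\mathbb P'_\chi$ \emph{settles} $x\in X$ if each $q_e$ contains a member of $\mathcal B_x$. In this case, let $h_e(x)$ be the value of $\dot h(x)$ decided by $q_e$, and put
$$u(x)=\sum_{e\in H}(-1)^eh_e(x).$$
This value does not change when $\bar q$ is extended. By Lemma \ref{extend}, each coherent tuple extends to one which settles any prescribed set of fewer than $\theta$ elements.

If $x$ lies in a model $\mathfrak M$ of the frame, then the domains of all members of $\mathcal B_x$ are subsets of $\mathfrak M$. So $e\mapsto h_e(x)$ is invariant under $\sim_{\mathfrak M}$. Since $nN=0$, Lemma \ref{cycle}(2) gives
\begin{equation}\label{cancel} u(x)=0\hbox{ for each settled $x$ in the boundary of $I$.}\end{equation}

\smallskip
\emph{Step 3.} Write $I$ as the union of a continuous chain $(I_\xi\mid\xi<\theta)$ of sets of cardinality $<\theta$ which are closed for $\partial_I$, with $I_0=\emptyset$. Build a continuous chain of coherent tuples $(\bar q_\xi\mid\xi<\theta)$, starting with the tuple of empty conditions, such that $\bar q_\xi$ settles all $x\in X\cap I_\xi$. The set of all $\delta<\theta$ such that
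$$\{y\in Y\cap I\mid v_y\in\dom\bar q_\delta\}\subseteq I_\delta$$
is closed unbounded and contains $0$. As $M_I$ is not projective, this set has consecutive elements $\delta<\delta'$ such that $M_J$ is not projective for $J=I_{\delta'}\setminus I_\delta$. Since $N$ tests below $\theta$, there is $\varphi:Y\cap J\to N$ which is not of the form $g\partial_J$ for any $g:X\cap J\to N$.

For $y\in Y\cap J$, put
$$\psi_0(y)=\varphi(y)+\sum_{x\in X\cap I_\delta}u(x)\partial_{xy},\qquad\psi_e(y)=0\quad\hbox{for }0\neq e\in H.$$
The variable $v_y$ is not in $\dom\bar q_\delta$. It lies in no model of the frame, because $y$ does not. So we can extend $\bar q_\delta$ to a coherent tuple whose $e$th component forces $\dot\psi(y)=\psi_e(y)$ for all $y\in Y\cap J$. Extend it further to settle $X\cap J$ and the boundary of $J$. Then $\sum_xh_e(x)\partial_{xy}=\psi_e(y)$ for all $e\in H$ and $y\in Y\cap J$.

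The boundary of $J$ lies in the union of $I_\delta$ and the boundary of $I$. Taking the alternating sum over $e$ and using \eqref{cancel}, we obtain
$$\sum_{x\in X\cap J}u(x)\partial_{xy}=\varphi(y)\qquad\hbox{for all }y\in Y\cap J.$$
This contradicts the choice of $\varphi$.
\end{proof}

\section{Test modules in different characteristics}

A single forcing $\mathbb P(\theta)$ rules out only test modules of cardinality $\le\theta$. We therefore iterate it through the cardinals.

\begin{theorem}\label{main} Assume GCH. Let $\mu$ be an infinite cardinal such that there is no inaccessible cardinal above $\mu$, and $\square_\kappa$ holds for all singular $\kappa>\mu$. Let $\Pi$ be any set of primes. Then there is a class generic extension, satisfying ZFC and having the same cofinalities and the same subsets of $\mu$, in which the following holds for each ring $R$:
\begin{enumerate}
\item If $R$ has a Bass module on which all primes from $\Pi$ act bijectively, then $R$ has no test module.
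\item If the characteristic of $R$ is a product of primes from $\Pi$, and all flat modules have finite projective dimension, then $R$ has a test module.
\end{enumerate}
\end{theorem}
\begin{proof} Let $(\kappa_\xi\mid\xi\in\mathrm{Ord})$ enumerate the limit cardinals above $\mu$, all of which are singular. Put $\theta_\xi=\kappa_\xi^+$, so that $\theta_{\xi+1}=\theta_\xi^{+\omega+1}$. Consider the iteration with full (set) supports which forces with $\mathbb P(\theta_\xi)$ at stage $\xi$. Let $\mathbb R_\xi$ be its part before stage $\xi$, and $W_\xi$ the corresponding extension.

We check by induction that $\mathbb R_\xi$ has a dense subset of cardinality $\le\theta_\xi$, preserves cofinalities, and forces $2^\lambda=\lambda^+$ for all $\lambda\ge\kappa_\xi$. In particular, the standing assumptions of Section 2 hold for $\theta_\xi$ in $W_\xi$. At successor steps, this follows because $\mathbb P(\theta_\xi)$ is $\theta_\xi$-closed, has the $\theta_\xi^+$-chain condition, and has cardinality $\theta_{\xi+1}$.

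Let $\xi$ be a limit ordinal and $\kappa=\kappa_\xi$. Then $\mathbb R_\xi$ has a dense subset of cardinality $\le2^\kappa=\kappa^+$. For $\eta<\xi$, the part of the iteration from stage $\eta$ on is $\theta_\eta$-closed. So each sequence of ordinals of length $<\kappa$ from $W_\xi$ lies in some $W_\eta$ with $\eta<\xi$. Since $\kappa$ is singular, it follows that all cofinalities are preserved. Moreover, $\kappa$ is a strong limit cardinal in $W_\xi$, whence $2^\kappa=\kappa^{\cf\kappa}=\kappa^+$ there. For $\lambda>\kappa$, the equality $2^\lambda=\lambda^+$ follows from the size of $\mathbb R_\xi$.

As the tails of the iteration are increasingly closed, the final extension $W_\infty$ satisfies ZFC, and it has the same sequences of ordinals of length $<\theta_\xi$ as $W_\xi$. We now work in $W_\infty$.

(1) For each $\xi$, the statement $\mathrm U_{\theta_\xi}(\Lambda^{(\theta_\xi)})$ holds in $W_{\xi+1}$ by Lemma \ref{forcing}, and hence in $W_\infty$. Also $\theta_\xi^{\aleph_0}=\theta_\xi$, and $\square_{\kappa_\xi}$ persists because cardinals are preserved. So Lemma \ref{long} applies to modules of arbitrary cardinality.

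(2) Take $\xi$ with $|R|\le\kappa_\xi$, and put $N=R^{(\kappa_\xi)}$. We can assume that $R\ne0$ and $R,N\in W_\xi$. By Lemma \ref{reduce}, it suffices to prove that a module $M$ with a presentation of size $\lambda$ and $\Ext^1_R(M,N)=0$ is projective. We use induction on $\lambda$.

If $\lambda\le\kappa_\xi$, then $R^{(Y)}$ is a direct summand of $N$, so the presentation splits. If $\lambda>\kappa_\xi$ is singular, we apply Lemma \ref{basic}. Otherwise, $\theta_\eta\le\lambda<\theta_\eta^{+\omega}$ for some $\eta\ge\xi$. By the inductive hypothesis, $N$ tests below $\theta_\eta$ in $W_\infty$, and hence in $W_\eta$. By Theorem \ref{preserve}, $N$ tests below $\theta_\eta^{+\omega}$ in $W_{\eta+1}$, and hence in $W_\infty$. So $M$ is projective.
\end{proof}

By \cite{Jen}, the assumptions of Theorem \ref{main} hold for $\mu=\aleph_0$ in the constructible universe, cut at its least inaccessible cardinal if there is one. The same is true of $L[\Pi]$. So no large cardinals are needed for the following

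\begin{corollary}\label{patterns} If ZFC is consistent, then for each set $\Pi$ of primes, so is ZFC together with the following statement. A ring $R$ of either of the two kinds below has a test module, iff its characteristic belongs to $\Pi$:
\begin{itemize}
\item $R$ is a non-right perfect algebra over a field, and all flat modules have finite projective dimension;
\item $R$ is a commutative noetherian domain of finite non-zero Krull dimension.
\end{itemize}
\end{corollary}
\begin{proof} Flat modules have finite projective dimension also over the rings of the second kind, by the theorem of Gruson and Jensen (cf.\ \cite[\S 2]{ST}). So the if part follows by Theorem \ref{main}(2).

Assume that the characteristic of $R$ is not in $\Pi$. If all primes from $\Pi$ are units of $R$, then Theorem \ref{main}(1) applies to any Bass module. Otherwise, $R$ is a domain of characteristic $0$. Let $(r_m)$ be a sequence in $\Pi$ in which each element of $\Pi$ occurs infinitely often. It defines the Bass module $R\otimes_{\mathbb Z}\Lambda$, and Theorem \ref{main}(1) applies again.
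\end{proof}

\begin{remark} Let $\mathcal T$ be the set of all characteristics of prime fields satisfying the equivalent conditions of Theorem \ref{zfc}. Under $\Phi$, $\mathcal T$ consists of $0$ and all primes \cite{ST}. By Theorem \ref{measurable}, if there is a measurable cardinal, then in each other case $\mathcal T$ is a set of primes.

Theorem \ref{main} shows that each set $\Pi$ of primes occurs, even in the presence of a measurable cardinal. Indeed, let $U$ be a normal measure on $\mu$, and start from $L[U,\Pi]$, cut at the least inaccessible cardinal above $\mu$ if there is one. This model satisfies GCH, and $\square_\kappa$ for all singular $\kappa>\mu$. The cardinal $\mu$ remains measurable in the extension.
\end{remark}

\begin{remark} We do not know whether Theorem \ref{measurable} can be proved without a measurable cardinal. Nor do we know whether condition (2) of Theorem \ref{zfc} extends to uncountable algebras.
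\end{remark}

\end{document}
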